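\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Analyticity of the Density of States of Sparse and
Heavy-Tailed Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
We prove that the limiting spectral measure of a sparse
Erd\H{o}s--R\'enyi graph with Gaussian edge weights has a positive, real
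analytic density at every nonzero energy, for every mean degree. The
result holds for a class of analytic weight distributions, and for stochastic
block models and all locally tree-like graphs of bounded degree. We then show
that the Erd\H{o}s--R\'enyi density is jointly analytic in the energy and the
mean degree. Finally, we determine the singular set for L\'evy matrices: for
every index $0<\alpha<2$ the limiting density is smooth and positive on the
whole line, and the origin is the only point at which it is not analytic.
\end{abstract}

\section{Introduction}

Let $G_n$ be a graph on $n$ vertices. Attach to its edges independent copies
of a real random variable $J$, and let $M_n$ be the weighted adjacency matrix.
The \emph{density of states measure} is the weak limit
$$
\mu=\lim_{n\to\infty}\EE\,\frac1n\sum_{k=1}^n\delta_{\lambda_k(M_n)} .
$$
The basic example is the \emph{sparse random matrix}~\cite{rb88,mf91,ksv04},
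for which $G_n$ is the Erd\H{o}s--R\'enyi graph $G(n,d/n)$ with $d$ fixed.

Such graphs converge locally to trees, and we work with the following class of
trees. Let $\cT$ be a countable set of types. For each $\tau\in\cT$, let
$\PP_\tau$ be a probability law on finite, possibly empty, lists
$(\tau_1,\ldots,\tau_D)$ of types. Start with a root $o$ of a given type, and
let every vertex of type $\tau$ independently have children according to
$\PP_\tau$. We call the result a \emph{branching tree}. Every deterministic
locally finite tree is an example, with one type for each vertex. Give the
edges independent weights distributed as $J$, and let $A$ be the weighted
adjacency operator. The density of states measure $\mu$ of the tree is
defined by
$$
m(z)=\int\frac{\mu(dx)}{x-z}=\EE\,\langle\delta_o,(A-z)^{-1}\delta_o\rangle,
\qquad \Im z>0 .
$$
If $G_n$ converges locally to a random tree on which $A$ is essentially
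self-adjoint, the two definitions of $\mu$ agree~\cite{bl10,bcc11}.

The function $m$ is determined by a nonlinear integral equation~\cite{ksv04}.
This equation is easy to control for large $\Im z$, whereas the regularity of
$\mu$ depends on its behavior on the real axis. For the Erd\H{o}s--R\'enyi
graph with $J=1$, the measure $\mu$ has a dense set of atoms. It has a
continuous part exactly when $d>1$~\cite{bsv17}, and an absolutely continuous
part when $d$ is large~\cite{ab23}. For weights with a density, Wegner
estimates can bound the density of states away from zero energy
(see~\cite{kn03} for lattices), but they do not give its continuity. This
leaves the question of whether the density has singularities at nonzero
energies, for instance at a mobility edge. We show that it has none.

\begin{thm}\label{main}
Consider a weighted branching tree such that
\begin{enumerate}
\item $|J|$ has a density $f$ which is positive on $(0,\infty)$, is bounded
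away from zero near $0$, and extends holomorphically to a sector
$|\arg x|<\theta_0$ in which $|f(x)|\le C(1+|x|)^{-4}$;
\item there is a finite function $b$ with $\EE_\tau\, a^D\le b(a)$ for all
$\tau\in\cT$ and $a\ge1$.
\end{enumerate}
Then for every real $E\neq0$, the function $m$ continues from the upper
half-plane to a bounded holomorphic function on a disc centered at $E$. The
radius and the bound depend only on $E$, $f$ and $b$. In particular, $\mu$ has
a real analytic density on $\RR\setminus\{0\}$. This density is strictly
positive, unless the root is almost surely childless.
\end{thm}

Condition 1 holds for every Gaussian law $N(a,\sigma^2)$ with $\sigma>0$.
Thus an arbitrarily small Gaussian noise on the edges of $G(n,d/n)$ replaces
all the nonzero atoms by an analytic density. The origin must be excluded,
since isolated vertices give an atom there.

The same question arises for \emph{L\'evy matrices}~\cite{cb94}. These are the
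symmetric matrices $n^{-1/\alpha}(X_{jk})$, where the $X_{jk}$, $j\le k$, are
i.i.d.\ with $\PP(|X_{jk}|>x)\sim x^{-\alpha}$ and $0<\alpha<2$. Ben Arous and
Guionnet~\cite{bag08} constructed the limiting spectral measure $\mu_\alpha$,
and showed that it has a smooth density outside a compact set of capacity
zero. Belinschi, Dembo and Guionnet~\cite{bdg09} showed that there is a
density which is continuous away from the origin and analytic near infinity.
An exceptional set of energies, at which the fixed point equation might
degenerate, also appears in the local law of Bordenave and
Guionnet~\cite{bg13}. We identify the singular set of the density exactly.

\begin{thm}\label{levy}
For every $0<\alpha<2$, the measure $\mu_\alpha$ has a strictly positive
$C^\infty$ density on $\RR$. This density is real analytic at $E$ if and only
if $E\ne0$.
\end{thm}

In particular the density is analytic across the mobility edges studied
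in~\cite{abl22}.

The closest earlier result that we know is due to Acosta and
Klein~\cite{ak92}. They proved analyticity of the density of states of the
Anderson model on a regular tree, for potentials close to the Cauchy
distribution. Our theorems have no small parameter, and the randomness is on
the edges, so the operator is not monotone in it.

Several ingredients of the proof are standard. The recursion on the tree, and
its formulation by integral transforms, go back
to~\cite{aat73,rb88,mf91,ksv04}. The equivalence between a point of the upper
half-plane and a real Cauchy variable underlies Lloyd's model~\cite{ll69}, and
was used on trees in~\cite{md94}. Maps which send a domain strictly inside
itself are the subject of the Earle--Hamilton theorem~\cite{eh70}. The method
of confining a complexified iteration near the real one, and then passing to a
limit of holomorphic functions, is used in~\cite{hm06}; see also~\cite{pe92}.
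What we add is the reason for confinement. At a real energy, three steps of
the recursion produce a law with a density bounded below on the whole line.
Any small \emph{complex} perturbation of its characteristic function on
$(0,\infty)$, in a suitable norm, is then the characteristic function of
another \emph{real} probability law. So the error caused by moving the energy
into the lower half-plane does not accumulate.

Sections~\ref{iteration} and~\ref{sector} set up the recursion and its complex
extension. Theorem~\ref{main} is proved in Section~\ref{proof}, which ends
with examples. Section~\ref{degree} treats the dependence on the mean degree.
Theorem~\ref{levy} is proved in Section~\ref{levy-section}. Two routine proofs
are deferred to the appendices.

\section{Iteration on the Tree}\label{iteration}

We assume conditions 1 and 2 until the end of Section~\ref{degree}. For
$\Im z>0$ and $n\ge0$, put $R_v=i$ at the vertices $v$ of generation $n+1$.
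Define $R_v$ at the earlier generations by
\begin{equation}\label{recursion}
R_v=-\Big(z+\sum_{u\text{ child of }v}J_{vu}^2R_u\Big)^{-1},
\end{equation}
and let $m_n(z)=\EE R_o$. The following standard fact is proved in
Appendix~\ref{app-sa}.

\begin{pr}\label{approx}
Almost surely, $A$ is essentially self-adjoint on the finitely supported
functions. Moreover $m_n(z)\to m(z)$ whenever $\Im z>0$.
\end{pr}

We regard (\ref{recursion}) as an iteration on the laws of the summands
$J_{vu}^2R_u$. Suppose that for each type $\tau$ we have a random variable
$W_\tau$ with $\Im W_\tau\ge0$. One step of the iteration is
\begin{equation}\label{step}
S_\tau=\sum_{j=1}^DW_j,\qquad R_\tau=-\frac1{z+S_\tau},\qquad
W'_\tau=J^2R_\tau .
\end{equation}
Here $(\tau_1,\ldots,\tau_D)$ has law $\PP_\tau$. Given this list, the $W_j$
are independent and distributed as $W_{\tau_j}$. The weight $J$ is independent
of everything else. If $\varphi_\tau(s)=\EE e^{isW_\tau}$ for $s>0$, and
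$\Phi=(\varphi_\tau)_{\tau\in\cT}$, then $\EE e^{isS_\tau}$ equals
\begin{equation}\label{L}
L_\tau[\Phi](s)=\EE_\tau\prod_{j=1}^D\varphi_{\tau_j}(s).
\end{equation}

Changing the sign of a function on the odd generations conjugates $A$ to $-A$.
So $\mu$ is symmetric, and from now on we fix $E>0$. The letters $c,C$ denote
positive constants which may change from line to line. They never depend on
the type $\tau$, and they depend on the tree only through $b$.

\section{Characteristic Functions on a Sector}\label{sector}

Fix $0<\theta<\min(\theta_0/4,\pi/24)$, and let
$$
\psi(u)=\EE e^{-uJ^2}=\int_0^\infty e^{-ux^2}f(x)\,dx,\qquad \Re u\ge0 .
$$
By condition 1 the path of integration can be rotated to $\arg x=\mp4\theta$.
On this ray, $\Re(ux^2)\ge|u||x|^2\sin4\theta$ whenever
$0\le\pm\arg u\le\pi/2+4\theta$. Hence $\psi$ extends holomorphically to the
sector $|\arg u|\le\pi/2+4\theta$, where
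\begin{equation}\label{psi}
|\psi(u)|\le C\min(1,|u|^{-1/2}),\qquad |1-\psi(u)|\le C|u| .
\end{equation}
Laplace inversion gives the next lemma; see Appendix~\ref{app-kernel}.

\begin{lem}\label{kernel}
There is a holomorphic function $\kappa$ on $|\arg r|<3\theta$ such that
$|\kappa(r)|\le C\min(1,|r|^{-3/2})$ and
\begin{equation}\label{inversion}
\psi(t/Y)=1-t\int_0^\infty\kappa(ts)e^{-Ys}\,ds,\qquad t>0,\ \Re Y>0 .
\end{equation}
\end{lem}

Let $\Sigma=\{t\ne0:|\arg t|<2\theta\}$, and let $B$ be the complex Banach
space of holomorphic functions $h$ on $\Sigma$ with finite norm
$$
\|h\|=\sup_{t\in\Sigma}\frac{|h(t)|}{\min(|t|,|t|^{-1/2})} .
$$
Note that $|h(t)|\le\|h\|\min(|t|,1)$. We also use the integrable function
$$
v(x)=\min(|x|^{-1/2},x^{-2}),\qquad x\in\RR\setminus\{0\}.
$$
Although $B$ is a complex vector space, each of its elements is represented on
the positive axis by a real density.

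\begin{lem}\label{fourier}
For every $h\in B$ there is a real function $n_h$ on $\RR$ such that
$|n_h|\le C\|h\|v$, $\int n_h(x)\,dx=0$, and
$$
h(t)=\int_\RR e^{itx}n_h(x)\,dx,\qquad t>0 .
$$
\end{lem}

\begin{proof}
For $\pm x>0$ define
$$
n_h(x)=\frac1\pi\Re\int_0^{\infty e^{\mp i\theta}}h(t)e^{-itx}\,dt .
$$
On the path, $|e^{-itx}|=e^{-|t||x|\sin\theta}$, which gives
$|n_h|\le C\|h\|v$.

Let $h_\eps(t)=e^{-\eps t}h(t)$ with $\eps>0$, so that $\|h_\eps\|\le\|h\|$.
Extend $h_\eps$ from $(0,\infty)$ to $\RR$ by $h_\eps(0)=0$ and
$h_\eps(-t)=\overline{h_\eps(t)}$. This function is continuous and integrable.
In the definition of $n_{h_\eps}$ the path can be moved to the positive axis,
so $n_{h_\eps}(x)=(2\pi)^{-1}\int_\RR h_\eps(t)e^{-itx}dt$. By Fourier
inversion, $h_\eps(t)=\int e^{itx}n_{h_\eps}(x)dx$ for all $t\ge0$. Now let
$\eps\to0$, using dominated convergence. The case $t=0$ gives $\int n_h=0$.
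\end{proof}

For a family $(h_\tau)$ in $B$ we write $\|(h_\tau)\|=\sup_\tau\|h_\tau\|$.
Let $\Psi$ be the family all of whose components equal $\psi$. It corresponds
to the initial condition $W_\tau=iJ^2$. Let $\cA$ be the affine space of
families $\Phi$ with $\|\Phi-\Psi\|<\infty$. Put
$$
\ell=e^{i\theta}(0,\infty),\qquad
\Omega=\{z\in\CC:|z-E|<\tfrac12E\sin\theta\}.
$$
Then $|e^{izs}|\le e^{-c|s|}$ for $s\in\ell$ and $z\in\Omega$. For
$\Phi\in\cA$ and $z\in\Omega$, we define $L_\tau[\Phi]$ on $\Sigma$ by
(\ref{L}), and we set
\begin{equation}\label{F}
(F_z\Phi)_\tau(t)=1-t\int_\ell\kappa(ts)\,e^{izs}L_\tau[\Phi](s)\,ds,
\qquad t\in\Sigma .
\end{equation}

\begin{lem}\label{lipschitz}
The map $F_z$ sends $\cA$ into $\cA$. For $\Phi,\Phi'$ in a given ball of
$\cA$ and $z\in\Omega$, we have $\|F_z\Phi-\Psi\|\le C$ and
\begin{align}
\|F_z\Phi-F_E\Phi\|&\le C|z-E|,\label{lip-z}\\
\|(F_E\Phi)_\tau-(F_E\Phi')_\tau\|&\le
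C\,\PP_\tau(D\ge1)^{1/2}\,\|\Phi-\Phi'\| .\label{lip-phi}
\end{align}
\end{lem}

\begin{proof}
The two bounds on $\kappa$ show that
\begin{equation}\label{basic}
|u(s)|\le|s|e^{-c|s|}\text{ on }\ell\quad\Longrightarrow\quad
\Big\|\,t\int_\ell\kappa(ts)u(s)\,ds\Big\|\le C .
\end{equation}
On the given ball we have $|\varphi_\tau|\le a$ and
$|\varphi_\tau(s)-1|\le a|s|$ for some $a\ge1$, by (\ref{psi}). Therefore
$|L_\tau[\Phi]|\le b(a)$, and
\begin{align*}
|L_\tau[\Phi](s)-1|&\le\EE_\tau[Da^D]\,|s|,\\
|L_\tau[\Phi](s)-L_\tau[\Phi'](s)|&\le\EE_\tau[Da^D]\,\|\Phi-\Phi'\|\,|s| .
\end{align*}
By the Cauchy--Schwarz inequality,
$\EE_\tau[Da^D]\le b(4a^2)^{1/2}\,\PP_\tau(D\ge1)^{1/2}$. Together with
(\ref{basic}), this proves (\ref{lip-phi}). Since
$|e^{izs}-e^{iEs}|\le|z-E||s|e^{-c|s|}$, we also get (\ref{lip-z}).

Finally, take $Y=1$ in (\ref{inversion}), rotate the path to $\ell$, and
continue analytically in $t$. Subtracting the result from (\ref{F}) gives
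\begin{equation}\label{difference}
(F_z\Phi)_\tau(t)-\psi(t)
=-t\int_\ell\kappa(ts)\big(e^{izs}L_\tau[\Phi](s)-e^{-s}\big)\,ds .
\end{equation}
The bracket is at most $C|s|e^{-c|s|}$ in modulus, so (\ref{basic}) applies.
Note that the resulting bound on $\|F_z\Phi-\Psi\|$ depends on $\Phi$ only
through $a$.
\end{proof}

The next lemma says that $F_z$ extends the iteration (\ref{step}).

\begin{lem}\label{meaning}
Let $\Phi\in\cA$, and suppose that $\varphi_\tau(s)=\EE e^{isW_\tau}$ for
$s>0$, where $\Im W_\tau\ge0$. Let $z\in\Omega$ with $\Im z\ge0$. Then
$z+S_\tau\ne0$ almost surely, and
$$
(F_z\Phi)_\tau(t)=\EE\,\psi(-itR_\tau),\qquad t\in\Sigma .
$$
In particular $(F_z\Phi)_\tau(t)=\EE e^{itW'_\tau}$ for $t>0$.
\end{lem}

\begin{proof}
Let $t>0$ and $Y=-i(z+S_\tau)$, so that $1/Y=-iR_\tau$. If $\Im z>0$, we can
rotate $\ell$ to the positive axis in (\ref{F}). There
$e^{izs}L_\tau[\Phi](s)=\EE e^{-Ys}$, and (\ref{inversion}) gives
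$(F_z\Phi)_\tau(t)=\EE\psi(t/Y)$.

If $z$ is real, we apply this to $z+i\eta$ with the same $\Phi$, and let
$\eta\downarrow0$. By (\ref{psi}) we obtain
$(F_z\Phi)_\tau(t)=\EE[\psi(t/Y);\,Y\ne0]$. The right side has modulus at most
$\PP(Y\neq0)$, and the left side tends to $1$ as $t\downarrow0$. Hence
$Y\ne0$ almost surely. In both cases the identity extends to $t\in\Sigma$,
since both sides are holomorphic there.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

We first construct a bounded set of characteristic functions which is
invariant under $F_E$. Let $\cK$ be the set of $\varphi\in\psi+B$ which agree
on $(0,\infty)$ with the characteristic function of a \emph{real} random
variable, and which satisfy
\begin{equation}\label{K}
|\varphi(t)|\le A_0,\qquad|\varphi(t)-1|\le A_1|t|\quad(t\in\Sigma),\qquad
\|\varphi-\psi\|\le A_2 .
\end{equation}

\begin{lem}\label{invariant}
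The constants can be chosen so that $\psi\in\cK$ and $F_E$ maps $\cK^\cT$ into
itself. Moreover, for $\Phi\in\cK^\cT$ every component of $F_E\Phi$ satisfies
(\ref{K}) with $A_j-1$ in place of $A_j$.
\end{lem}

\begin{proof}
Let $\Phi\in\cK^\cT$. By Lemma~\ref{meaning}, $(F_E\Phi)_\tau$ is the
characteristic function of the real variable $W'_\tau$, and it is bounded on
$\Sigma$ by the supremum of $|\psi|$ in (\ref{psi}). Take $A_0=1+\sup|\psi|$.
Then $|L_\tau[\Phi]|\le b(A_0)$, so (\ref{F}) gives
$|(F_E\Phi)_\tau(t)-1|\le C|t|$, with $C$ independent of $A_1$ and $A_2$. Take
$A_1$ larger than $C+1$ and than the constant in (\ref{psi}). By
(\ref{difference}), $\|F_E\Phi-\Psi\|$ is bounded in terms of $A_0$ and $A_1$,
and this determines $A_2$. Lastly, $\psi(t)=\EE e^{itJ^2Z}$ for $t>0$, where
$Z$ is an independent standard Cauchy variable. So $\psi\in\cK$.
\end{proof}

The main step is to show that $F_E^3$ maps well inside $\cK$, at every type
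which has a fair chance of having a child.

\begin{lem}\label{inside}
For every $\eps\in(0,1]$ there is $\delta\in(0,1]$ with the following
property. If $\Phi\in\cK^\cT$ and $\PP_\tau(D\ge1)\ge\eps$, then
$$
(F_E^3\Phi)_\tau+h\in\cK\qquad\text{for all }h\in B\text{ with }
\|h\|\le\delta .
$$
\end{lem}

\begin{proof}
Let $W^{(j)}_\tau$ be the real variable with characteristic function
$(F_E^j\Phi)_\tau$, and let $S^{(j)}_\tau$ be the corresponding sum in
(\ref{step}). By Lemma~\ref{meaning} we may take
$$
R_\tau^{(j+1)}=-1/(E+S_\tau^{(j)}),\qquad W_\tau^{(j+1)}=J^2R_\tau^{(j+1)} .
$$
We write $X\succeq g$ if the law of $X$ dominates the measure $g(x)\,dx$. By
condition 1, the density $p(w)=f(\sqrt w)/(2\sqrt w)$ of $J^2$ satisfies
\begin{equation}\label{p}
p(w)\ge c_Kw^{-1/2}\quad\text{for }0<w\le K,
\end{equation}
with $c_K>0$ for every $K$. All the bounds below are uniform in $\Phi$.

Let $j\ge1$ and let $\sigma$ be any type. The second bound in (\ref{K}) and
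the truncation inequality for characteristic functions give
$$
\PP(J^2>1)\,\PP(|R_\sigma^{(j)}|>K)\le\PP(|W_\sigma^{(j)}|>K)\le2A_1/K .
$$
So $\PP(|R_\sigma^{(j)}|\le K)\ge1/2$ for some fixed $K$. Using condition 2,
choose $D_0\ge1$ such that $\PP_\sigma(D>D_0)\le\eps/2$ for all $\sigma$. Since
$J^2\le E/(2D_0K)$ with positive probability,
\begin{equation}\label{small}
\PP\big(|W_\sigma^{(j)}|\le E/(2D_0)\big)\ge c .
\end{equation}

By (\ref{small}), we have $|S_\sigma^{(1)}|\le E/2$ with probability bounded
below. On this event $R_\sigma^{(2)}\in[-2/E,-2/(3E)]$. So (\ref{p}) gives
\begin{equation}\label{negative}
W_\sigma^{(2)}\succeq c\,\mathbf 1_{[-2E,0]}\qquad\text{for every type }\sigma .
\end{equation}

Now suppose that $\PP_\tau(D\ge1)\ge\eps$, so that
$\PP_\tau(1\le D\le D_0)\ge\eps/2$. Apply (\ref{negative}) to the first child
and (\ref{small}) to the other children. This yields
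\begin{equation}\label{resonance}
S_\tau^{(2)}\succeq c\,\mathbf 1_{[-3E/2,-E/2]} .
\end{equation}
The interval is centered at the pole of the map $S\mapsto-1/(E+S)$. Hence
$R_\tau^{(3)}\succeq c\,x^{-2}\mathbf 1_{\{|x|\ge2/E\}}$, on both half-lines.
Multiplying by $J^2$ and using (\ref{p}) again, we get
$$
W_\tau^{(3)}\succeq c\,x^{-2}\int_0^{E|x|/2}w\,p(w)\,dw\ \ge\ c'v(x).
$$

By Lemma~\ref{fourier}, there is $\delta\in(0,1]$ such that $\|h\|\le\delta$
implies $|n_h|\le c'v$. For such $h$, the sum of the law of $W_\tau^{(3)}$ and
$n_h(x)\,dx$ is a nonnegative measure on $\RR$ of total mass one. Its
characteristic function on $(0,\infty)$ is $(F_E^3\Phi)_\tau+h$. The bounds
(\ref{K}) hold by Lemma~\ref{invariant}, since $\|h\|\le1$.
\end{proof}

We deduce that small perturbations of $F_E$ have bounded orbits. Let
$$
\cB=\{\Phi\in\cA:\|\Phi-\Psi\|\le A_2+1\}.
$$

\begin{pr}\label{confine}
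There is $\eta>0$, depending only on $E$, $f$ and $b$, with the following
property. If $G:\cB\to\cA$ satisfies $\|G\Phi-F_E\Phi\|\le\eta$ for all
$\Phi\in\cB$, then all the iterates $G^n\Psi$ are defined and lie in $\cB$.
\end{pr}

\begin{proof}
Let $\Lambda\ge1$ be a constant for which (\ref{lip-phi}) holds on $\cB$. Put
$\eps=(2\Lambda)^{-6}$, take $\delta$ from Lemma~\ref{inside}, and put
$\rho=(2\Lambda)^{-3}\delta$ and $\eta=\rho/2$. Call $\Phi$ \emph{good} if
$\|\Phi-\Phi'\|\le\rho$ for some $\Phi'\in\cK^\cT$. The family $\Psi$ is good.
So it suffices to show that if $\Phi$ is good, then $G\Phi$ and $G^2\Phi$ lie
in $\cB$ and $G^3\Phi$ is good.

The families $F_E^j\Phi'$ lie in $\cK^\cT$. By induction on $j\le3$,
\begin{equation}\label{shadow}
\|G^j\Phi-F_E^j\Phi'\|\le(2\Lambda)^j\rho\le\delta\le1,
\end{equation}
and hence $G^j\Phi\in\cB$. Now consider a type $\tau$. If
$\PP_\tau(D\ge1)\ge\eps$, then $(G^3\Phi)_\tau\in\cK$ by (\ref{shadow}) and
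Lemma~\ref{inside}. Otherwise, (\ref{lip-phi}) gives
$$
\|(G^3\Phi)_\tau-(F_E^3\Phi')_\tau\|
\le\eta+\Lambda\eps^{1/2}(2\Lambda)^2\rho=\rho .
$$
In both cases $(G^3\Phi)_\tau$ is within $\rho$ of an element of $\cK$.
\end{proof}

We can now finish the proof. By (\ref{lip-z}), Proposition~\ref{confine}
applies to $G=F_z$ for all $z$ in a disc $\Omega'\subset\Omega$ centered at
$E$. Let $\tau_o$ be the type of the root, and define
\begin{equation}\label{mn}
\widetilde m_n(z)=i\int_\ell e^{izs}L_{\tau_o}[F_z^n\Psi](s)\,ds,
\qquad z\in\Omega' .
\end{equation}
Since $F_z^n\Psi\in\cB$, these functions are bounded uniformly in $n$ and $z$.
By (\ref{F}) and induction, each $(F_z^n\Psi)_\tau(t)$ is holomorphic in $z$,
and so is $\widetilde m_n$. The disc and the bound depend only on $E$, $f$
and $b$.

Suppose that $\Im z>0$. By Lemma~\ref{meaning}, for $s>0$ we have
$L_{\tau_o}[F_z^n\Psi](s)=\EE e^{isS}$, where $S$ is the sum in
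(\ref{recursion}) at the root. Rotating $\ell$ to the positive axis gives
$$
\widetilde m_n(z)=-\EE(z+S)^{-1}=m_n(z).
$$
By Proposition~\ref{approx} and Vitali's theorem, $\widetilde m_n$ converges
throughout $\Omega'$ to a bounded holomorphic continuation $\widetilde m$ of
$m$. By Stieltjes inversion, $\mu$ has the real analytic density
$\pi^{-1}\Im\widetilde m$ on $\Omega'\cap\RR$.

It remains to prove positivity. Suppose that $\eps=\PP_{\tau_o}(D\ge1)>0$, and
let $n\ge2$. Then $L_{\tau_o}[F_E^n\Psi]$ is the characteristic function of a
real variable $S$ which satisfies (\ref{resonance}), with $c$ independent of
$n$. In (\ref{mn}) at $z=E$, write $e^{iEs}$ as the limit of
$e^{i(E+i\eta)s}$. This gives
$$
\Im\widetilde m_n(E)=\lim_{\eta\downarrow0}\EE\,\frac{\eta}{(E+S)^2+\eta^2}
\ge\pi c .
$$
Hence $\Im\widetilde m(E)>0$, and Theorem~\ref{main} is proved.

\begin{exmp}
The local limit of $G(n,d/n)$ has one type, and $D$ is Poisson with mean $d$.
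Condition 2 holds with $b(a)=e^{d(a-1)}$, so the theorem applies for every
$d>0$. The limit of a sparse stochastic block model, possibly bipartite, has
finitely many types and Poisson offspring. The theorem applies after averaging
over the type of the root.
\end{exmp}

\begin{exmp}
Let the graphs $G_n$ have degrees at most $\Delta$, and suppose that they
converge locally to a random tree. Random regular graphs are an example. Each
realization of the limit is a branching tree with $b(a)=a^\Delta$. The disc
and the bound in Theorem~\ref{main} are the same for all realizations, so we
may average over them. Thus, for weights satisfying condition 1, the density
of states is real analytic on $\RR\setminus\{0\}$.
\end{exmp}

\section{Dependence on the Mean Degree}\label{degree}

Proposition~\ref{confine} allows perturbations other than a change of energy.
As an application, we show that the appearance of the giant component at $d=1$
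causes no singularity at any nonzero energy.

\begin{co}
Under condition 1, the density of states of the weighted graph $G(n,d/n)$ is
jointly real analytic in $(E,d)\in(\RR\setminus\{0\})\times(0,\infty)$.
\end{co}

\begin{proof}
Here there is one type and $L[\varphi]=e^{d(\varphi-1)}$. Formula (\ref{F})
therefore defines a map $F_{z,d}$ for complex $d$ as well. Fix $d_0>0$. For
$\varphi\in\cB$ and $|d-d_0|\le1$,
$$
|e^{d(\varphi(s)-1)}-e^{d_0(\varphi(s)-1)}|\le C|d-d_0||s| .
$$
By (\ref{basic}) and (\ref{lip-z}),
$\|F_{z,d}\varphi-F_{E,d_0}\varphi\|\le C(|z-E|+|d-d_0|)$. By
Proposition~\ref{confine}, the functions (\ref{mn}) are holomorphic and
uniformly bounded on a bidisc centered at $(E,d_0)$. They converge when
$\Im z>0$ and $d$ is real. A holomorphic function on the bidisc is determined
by its values on that set, so by Montel's theorem they converge on the whole
bidisc to a holomorphic limit.
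\end{proof}

\section{L\'evy Matrices}\label{levy-section}

For L\'evy matrices the recursion reduces to one complex variable. Put
$\gamma=\alpha/2$ and $\cC=\{y\ne0:|\arg y|<\gamma\pi/2\}$. For
$\beta\in\{\gamma,1\}$, let
\begin{equation}\label{g}
g_\beta(z,y)=\frac1{\Gamma(\beta)}\int_0^\infty
t^{\beta-1}\exp\big(izt-\Gamma(1-\gamma)\,y\,t^\gamma\big)\,dt .
\end{equation}
We use the following known description of $\mu_\alpha$
\cite{bag08,bcc11,bg13}. The measure is symmetric, and for every $z$ with
$\Im z>0$ there is $y(z)\in\overline\cC$ such that its Stieltjes transform $m$
satisfies
\begin{equation}\label{levy-eq}
y(z)=g_\gamma(z,y(z)),\qquad m(z)=i\,g_1(z,y(z)).
\end{equation}

Let $S,S'$ be independent positive stable variables with Laplace transform
$\exp(-\Gamma(1-\gamma)t^\gamma)$. Their density is bounded, and is continuous
and positive on $(0,\infty)$. Every $y\in\overline\cC$ can be written uniquely
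as
$$
y=a_+e^{-i\gamma\pi/2}+a_-e^{i\gamma\pi/2},\qquad a_\pm\ge0,
$$
and $y\in\cC$ exactly when both coefficients are positive. The real variable
$S_y=a_+^{1/\gamma}S-a_-^{1/\gamma}S'$ satisfies
$\EE e^{itS_y}=\exp(-\Gamma(1-\gamma)yt^\gamma)$ for $t>0$. Hence
\begin{equation}\label{g-prob}
g_\beta(z,y)=\EE\big(-i(z+S_y)\big)^{-\beta},\qquad
\Im z>0,\ y\in\overline\cC .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{levy}]
\textbf{Nonzero energies.} By symmetry we may take $E>0$. Choose
$\theta\in(0,\pi/2)$ with $\gamma(\pi/2+\theta)\le\pi/2$, and define $\ell$
and $\Omega$ as in Section~\ref{sector}. Rotating the path in (\ref{g}) to
$\ell$ continues $g_\beta$ holomorphically to $\Omega\times\CC$. For
$y\in\overline\cC$ and $t\in\ell$ we have $\Re(yt^\gamma)\ge0$. So
$|g_\gamma|$ is bounded on $\Omega\times\overline\cC$, say by $K$. Put
$$
T_z=g_\gamma(z,\cdot),\qquad U=\cC\cap\{|y|<K+1\}.
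$$

Let $z=E+i\eta$ in (\ref{g-prob}), and let $\eta\downarrow0$. Since $S_y$ is
zero or has a bounded density, dominated convergence gives
$$
T_E(y)=e^{-i\gamma\pi/2}\,\EE\big[|E+S_y|^{-\gamma};S_y<-E\big]
+e^{i\gamma\pi/2}\,\EE\big[|E+S_y|^{-\gamma};S_y>-E\big]
$$
for $y\in\overline\cC$. The second expectation is always positive, and the
first is positive whenever $a_->0$. Therefore $T_E^2=T_E\circ T_E$ maps
$\overline\cC$ into $\cC$, and $T_E^2(\overline U)$ is a compact subset of
$U$. By continuity, $T_z^2(\overline U)\subset U$ for all complex $z$ near $E$.

As $U$ is convex, $T_z^2$ is homotopic to a constant through maps
$\overline U\to U$. By the argument principle, $y-T_z^2(y)$ has exactly one
zero $\widetilde y(z)$ in $\overline U$, and this zero is simple and lies in
$U$. So $\widetilde y$ is holomorphic near $E$. When $\Im z>0$, the point
$y(z)$ lies in $\overline U$ and is fixed by $T_z$, so $y(z)=\widetilde y(z)$.
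Thus $i\,g_1(z,\widetilde y(z))$ continues $m$ across the real axis near $E$.
By (\ref{g-prob}), its imaginary part at $E$ is $\pi$ times the density of
$S_{\widetilde y(E)}$ at $-E$. This is positive, because
$\widetilde y(E)\in\cC$.

\medskip
\textbf{Smoothness at the origin.} Here the equation is explicit, as is also
used in~\cite{bcc11,bg17}:
$$
g_\gamma(0,y)=y_0^2/y,\qquad y_0=\big(\Gamma(1+\gamma)\Gamma(1-\gamma)\big)^{-1/2}.
$$
By (\ref{g}), the functions $g_\beta$ are $C^\infty$ on
$\{\Im z\ge0,\ \Re y>0\}$. So they extend smoothly to a neighborhood of
$(0,y_0)$. The derivative of $y-g_\gamma(0,y)$ at $y_0$ equals $2$. The
implicit function theorem gives a smooth solution $\widetilde y(z)\in\cC$ of
$y=g_\gamma(z,y)$ near $z=0$, with $\widetilde y(0)=y_0$.

For $\Im z>0$, (\ref{g-prob}) shows that $g_\gamma(z,\cdot)$ maps
$\overline\cC$ into a bounded subset of $\cC$. By the Schwarz lemma it has at
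most one fixed point, so $y(z)=\widetilde y(z)$. Hence $m$ is smooth up to the
real axis near $0$. The density is therefore $C^\infty$ there, with value
$g_1(0,y_0)/\pi>0$ at the origin.

\medskip
\textbf{Failure of analyticity at the origin.} The derivative in $t$ of the
exponential in (\ref{g}) has integral $-1$. By (\ref{levy-eq}), this says that
$$
y(z)^2=y_0^2\big(1+z\,m(z)\big).
$$
Suppose that the density is analytic at $0$. Then $m$ continues
holomorphically to a neighborhood of $0$, and so does $y$. Since $\mu_\alpha$
is symmetric, $y(i\zeta)$ is real for small $\zeta>0$. It is therefore real
and positive for all real $\zeta$ near $0$.

Let $H(u)=\EE(u+S)^{-\gamma}$, which is holomorphic on
$\CC\setminus(-\infty,0]$. For $\zeta,y>0$, (\ref{g}) gives
$g_\gamma(i\zeta,y)=\EE(\zeta+y^{1/\gamma}S)^{-\gamma}$. So for small
$\zeta>0$,
$$
y(i\zeta)^2=H\big(\zeta\,y(i\zeta)^{-1/\gamma}\big).
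$$
The map $\zeta\mapsto\zeta\,y(i\zeta)^{-1/\gamma}$ is biholomorphic near $0$
and real on the real axis. Hence $H$ extends holomorphically to a neighborhood
of $0$, and the extension is real on the real axis. But for every $r>0$,
$$
\Im H(-r+i0)=-\sin(\pi\gamma)\,\EE\big[(r-S)^{-\gamma};S<r\big]<0 .
$$
This contradiction completes the proof.
\end{proof}

\section*{Appendices}\appendix

\section{Proof of Proposition~\ref{approx}}\label{app-sa}

The argument for self-adjointness follows~\cite{bcc11}. Call a vertex $v$
\emph{heavy} if $\sum_uJ_{vu}^2>K$, where the sum is over its children.
Condition 1 implies $\EE J^2<\infty$. By the Cauchy--Schwarz and Markov
inequalities, for large $K$ and all $\tau$,
$$
\EE_\tau[D;\text{ heavy}]
\le\big(\EE_\tau D^2\cdot\EE_\tau D\cdot\EE J^2/K\big)^{1/2}\le1/2 .
$$
Let $V_n$ be the smallest set which contains the generations $0,\ldots,n$ and
contains all children of its heavy vertices. The bound above shows that $V_n$
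is almost surely finite. Every edge leaving $V_n$ joins a vertex of generation
at least $n$, which is not heavy, to one of its children.

Suppose that $\xi\in\ell^2$ and $A^*\xi=\pm i\xi$. Multiply by $\overline\xi$,
sum over $V_n$, and take imaginary parts. This gives
$$
\sum_{v\in V_n}|\xi_v|^2\le\sum_{v\in V_n,\ u\notin V_n}|J_{vu}\xi_v\xi_u|
\le\sqrt K\sum_{v\text{ of generation}\,\ge n}|\xi_v|^2 .
$$
Letting $n\to\infty$, we get $\xi=0$. So $A$ is essentially self-adjoint.

Let $A_n$ be the restriction of $A$ to the generations $0,\ldots,n$, extended
by zero, with the diagonal entry $-i\sum_uJ_{vu}^2$ added at each vertex $v$
of generation $n$. The Schur complement formula shows that
$R_o=\langle\delta_o,(A_n-z)^{-1}\delta_o\rangle$ in (\ref{recursion}). Since
$\Im A_n\le0$, we have $\|(A_n-z)^{-1}\|\le1/\Im z$. If $\xi$ has finite
support, then $(A_n-z)^{-1}(A-z)\xi=\xi$ for large $n$. The vectors $(A-z)\xi$
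are dense, so $(A_n-z)^{-1}\to(A-z)^{-1}$ strongly. Bounded convergence now
gives $m_n(z)\to m(z)$.

\section{Proof of Lemma~\ref{kernel}}\label{app-kernel}

Let $\Pi$ be the upward oriented contour which consists of the rays
$\arg w=\pm(\pi/2+\theta)$, $|w|\ge1$, and the arc of the unit circle that
joins them through $1$. For $|\arg r|<3\theta$, put
$$
\kappa(r)=\frac1{2\pi i\,r}\int_\Pi e^w\big(1-\psi(r/w)\big)\,dw .
$$
This function is holomorphic, and the second bound in (\ref{psi}) gives
$|\kappa|\le C$. Since $\int_\Pi e^wdw=0$, we may drop the term $1$. The first
bound in (\ref{psi}) then gives $|\kappa(r)|\le C|r|^{-3/2}$.

Let $Q(w)=1-\psi(1/w)$, so that $|Q(w)|\le C/|w|$. By Cauchy's theorem,
$\kappa(r)=(2\pi i)^{-1}\int_{a\Pi}e^{rw}Q(w)\,dw$ for all $r,a>0$. Given $Y$
with $\Re Y>0$, take $a<\Re Y$. Using Fubini's theorem and closing the contour
on the right, we find
$$
\int_0^\infty\kappa(r)e^{-Yr}\,dr
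=\frac1{2\pi i}\int_{a\Pi}\frac{Q(w)}{Y-w}\,dw=Q(Y).
$$
Replacing $Y$ by $Y/t$ gives (\ref{inversion}).

\end{document}
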